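# Exponentially many Dejean words, with a growth rate independent of the alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dejean's conjecture, whose last cases were settled by computer by Currie–Rampersad and by Rao, says that for $n\ge5$ there is an infinite word on $n$ letters with no factor of exponent greater than $n/(n-1)$. We give one explicit construction of exponentially many such words for every $n\ge12$. With known results for $n\le 11$, this proves Ochem's exponential growth conjecture for all alphabets. We also show that the growth rate is at least $1.1$ for $n\ge170$ and at least $1.178$ for all large $n$. The previous lower bound was $1+\Theta(n^{-2})$, and the conjectured limit is about $1.242$. None of our proofs uses a computer.

## 1. Introduction

Let $n\ge5$ and put $N=n-1$. A *repeat* of length $k\ge1$ at distance $p\ge1$ in a word $w$ is an interval $W$ of $k$ positions such that $w_{j+p}=w_j$ for all $j\in W$. It corresponds to a factor of length $p+k$ with period $p$. We call the repeat *forbidden* if $(p+k)/p>n/(n-1)$, that is, if
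$$p<kN.$$
A *threshold word* is a word over $n$ letters with no forbidden repeat. (For $n=3,4$ the exponent $n/(n-1)$ is replaced by $7/4$ and $7/5$.)

Let $t_n(L)$ be the number of threshold words of length $L$. By submultiplicativity,
$$\alpha_n:=\lim_{L\to\infty}t_n(L)^{1/L}=\inf_L t_n(L)^{1/L},$$
so $t_n(L)\ge\alpha_n^L$ for every $L$.

### Previous results

**Existence.** Dejean [6] conjectured that infinite threshold words exist for every $n$ and proved the case $n=3$. The other cases are due to Pansiot [13] ($n=4$), Moulin Ollagnier [11] ($5\le n\le11$), Mohammad-Noori and Currie [9] ($12\le n\le14$), Carpi [2] ($n\ge33$), and Currie and Rampersad [4] ($n\ge27$). The last cases, $15\le n\le26$, were settled by Currie and Rampersad [5] and independently by Rao [14]. The proofs for $12\le n\le 29$ rely on computers.

**Exponential growth.** Ochem [12] conjectured that $\alpha_n>1$ for all $n\ge3$ and proved it for $n=3,4$. It was proved for $5\le n\le10$ by Kolpakov and Rao [8], for odd $n$ from $7$ to $101$ by Tunev and Shur [18], and for $n\ge27$ by Currie, Mol and Rampersad [3]. This left $n=12,14,\dots,26$. A recent manuscript of Tunev [17] proposes constructions for particular odd and even $n$, including circular words, and reduces their correctness to a separate computer check for each $n$.

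**Size of the growth rate.** Shur and Gorbunova [16] conjectured that $\alpha_n$ tends to a limit close to $1.242$. They showed in [7] that $\limsup\alpha_n$ is at most a constant numerically estimated as $1.2421$. The best lower bound for large $n$ was
$$\alpha_n\ge 2^{1/(4(n-1)(\lfloor n/2\rfloor+1))}\qquad(n\ge33).$$
This bound tends to $1$. It is from [3], where improving it is posed as an open problem.

**Circular words.** A circular threshold word is a finite word all of whose cyclic shifts are threshold words. Mol and Rampersad [10] constructed arbitrarily long ones for $n\ge45$.

### New results

**Theorem A.** *For every $n\ge12$,*
$$\alpha_n\ge2^{1/(11(n-1))},$$
*and there are arbitrarily long circular threshold words on $n$ letters.*

**Theorem B.**

1. *For every $n\ge170$ we have $\alpha_n\ge1.1$.*
2. *For all sufficiently large $n$ we have $\alpha_n\ge1.178$. More strongly, for every $L$ there are at least $1.178^L$ words of length $L$ on $n$ letters in which every repeat of length $k$ has distance at least $\max\{(n-1)k,\ 1.1^k\}$.*

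Since $2^{1/(11\cdot168)}>1.0003$, these theorems give $\alpha_n>1.0003$ for all $n\ge12$. Adding the cases $3\le n\le11$ from [8, 12, 18] gives a uniform version of Ochem's conjecture.

**Corollary.** $\displaystyle\inf_{n\ge3}\alpha_n>1$.

Theorem A replaces the computer-verified words of [5] by exponentially many words verified by hand. For individual $n$ its qualitative content may overlap with the computer-assisted constructions of [17]. Theorem B shows that $\alpha_n$ stays bounded away from $1$, as the Shur–Gorbunova conjecture predicts. We do not prove that $\alpha_n$ converges.

The proofs of Theorems A and B are self-contained. Their common idea is to make some letters recur with period exactly $n-1$. Together with a simple local rule, this excludes all forbidden repeats at distance less than $N^2/2$ (Section 2). The remaining repeats are excluded explicitly in Section 3 and probabilistically in Section 4. From now on $n\ge12$.

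## 2. Tilings and anchors

We use a form of Pansiot's encoding [13], viewed as in the cylindric representation of Shur and Gorbunova [16].

A *tiling* is a partition of $\mathbb Z$ into intervals of length 2 or 3, called *tiles*. Let $\tau$ exchange the first two points of each tile and fix the third point, if there is one. Put $\sigma(j)=\tau(j+n)$. Then $\sigma$ is a bijection of $\mathbb Z$, and
$$
\sigma^{-1}(j)=\begin{cases}j-N&\text{if $j$ is the first point of its tile,}\\ j-N-2&\text{if $j$ is the second point,}\\ j-N-1&\text{if $j$ is the third point.}\end{cases}\tag{1}
$$

If $c$ begins a tile, then $\sigma^{-1}([c,\infty))=[c-n,\infty)$. Hence each orbit of $\sigma$ meets $[c-n,c-1]$ exactly once, and there are exactly $n$ orbits. The *word of the tiling* is the bi-infinite word $w$ obtained by giving each orbit its own letter. By (1),
$$j\text{ begins a tile}\iff w_j=w_{j-N}.\tag{2}$$

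Position $TN+c$, with $0\le c<N$, lies in *row* $T$ and *column* $c$. An *anchor* is a column all of whose points begin tiles. By (1) an anchor is an orbit, so its letter occurs in no other column. In particular, **a repeat that meets an anchor has distance divisible by $N$.**

A tiling is *staggered* if there is no tile $P$ for which $P+n$ is also a tile.

**Lemma 1.** *Suppose a tiling is staggered and every 11 consecutive integers meet an anchor. Then every forbidden repeat in its word has distance $p\ge N^2/2$, and hence length $k>N/2$.*

*Proof.* Let $W$ be a repeat with $p<kN$ and $p<N^2/2$.

**Step 1: all letters of $W$ make the same number of steps.** For $j\in W$ write $j+p=\sigma^{t_j}(j)$ with $t_j\ge1$. Then $t_jN\le p\le t_j(N+2)$. If $t_j<t_{j'}$, then $(t_j+1)N\le p\le t_j(N+2)$. This gives $t_j\ge N/2$ and $p\ge N^2/2$, a contradiction. So all the $t_j$ have a common value $t$, and $t\le p/N<k$.

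**Step 2: $p=tn$.** Put $\pi_r(j)=\tau(j+rn)-rn$. This is a product of disjoint transpositions of neighbouring integers, and
$$\sigma^r(j)-rn=\pi_r\cdots\pi_1(j).$$
Place a particle at each site of $\mathbb Z$ and apply $\pi_r$ at step $r$. After $t$ steps, the particles that began in $W$ have all been translated by $d=p-tn$.

A particle changes order with at most one other particle in each step. Since $t<k$, no outside particle can pass all $k$ particles of $W$. So the half-line $H$ to the left of $W$ is mapped onto $H+d$. But in every step equally many particles enter and leave $H$. Therefore $d=0$, and every particle of $W$ returns to its starting site after $t$ steps.

**Step 3: $t\ge5$.** This step corresponds to the description of repetitions of excess at most 5 in [16]. We give a direct proof. Write $+,-,0$ for a move right, a move left and a rest. We use three facts.

- **(F1)** Two neighbouring particles never rest in the same step.
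- **(F2)** No particle rests in two consecutive steps.
- **(F3)** Two adjacent transpositions $(j,j+1)$ and $(j+2,j+3)$ never both occur in each of two consecutive steps.

Fact (F1) holds in every tiling. Facts (F2) and (F3) express the staggering of tiles of length 3 and 2, respectively. All three are invariant under left–right reflection. Recall that $k\ge t+1$.

*Case $t=1$.* This contradicts (F1).

*Case $t=2$.* By (F2), each particle of $W$ moves and then moves back, so its transposition occurs in both steps. Three consecutive sites then contradict (F3).

*Case $t=3$.* By (F1), some interior particle of $W$ moves in step 1. So step 1 has a transposition inside $W$. Call it $(1,2)$, and let $a,b$ be the particles starting at $1,2$. Each of them makes each of the moves $+,-,0$ once. If $a$ moves left in step 2, it swaps with $b$, and both rest in step 3. Otherwise $a$ rests in step 2, so $b$ cannot move right and also rests. Both alternatives contradict (F1).

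*Case $t=4$.* We first show that every transposition of step 1 inside $W$ recurs in step 2. Call it $(1,2)$, with particles $a,b$ as before, and suppose it does not recur. By (F1), $a$ and $b$ do not both rest in step 2. If both move, their move sequences are $(+,+,-,-)$ and $(-,-,+,+)$, contradicting (F3) in steps 2 and 3. If just one rests, say $a$, then by (F2) the sequences are $(+,0,-,0)$ and $(-,-,+,+)$. Both particles are then at site 1 after step 3, which is impossible.

By (F3), step 1 therefore has no two adjacent transpositions inside $W$. Take five consecutive sites of $W$. One of the middle three particles must rest in step 1, and by (F1) it is next to a transposition inside $W$. By symmetry, assume that the transposition is $(1,2)$ and that the resting particle $c$ is at site 3.

Step 2 contains $(1,2)$, and by (F2) it also contains $(3,4)$. Now $b$ is back at site 2 and $c$ is at site 4. By (F2), $b$ uses one transposition in both steps 3 and 4. This cannot be $(2,3)$, since then $c$ would not finish at site 3. So it is $(1,2)$.

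By (F3), step 3 does not contain $(3,4)$, so the particle at site 3 rests. By (F1), $c$ moves to site 5. It cannot return to site 3 in step 4, a contradiction.

**Step 4: the anchors.** We have $k>t\ge5$, so $W\cup(W+t)$ is an interval of $k+t\ge11$ integers and meets an anchor. Since $p=tn\equiv t\pmod N$, there is $j\in W$ such that $j$ or $j+p$ lies in an anchor. That anchor is the orbit of $j$, so $p=\sigma^t(j)-j=tN$. This contradicts $p=tn$. ∎

We shall divide the columns into consecutive *blocks* and tile each block separately in each row. The first column of each block is then an anchor.

Translation by $n$ moves a tile one row down and one column to the right. If a tile begins a block, its translate begins at the second point of a block. If it ends a block, its translate crosses a block boundary. In neither case is the translate a tile. Thus **tiles that begin or end a block never violate staggering.** In particular, if all blocks have length 2, 3 or 5, the tiling is automatically staggered.

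## 3. Proof of Theorem A

Put $s=\lceil(N-5)/3\rceil$. Divide the columns into the block $\{0,1,2,3,4\}$ followed by $s$ *short* blocks of length 2 or 3. Put $M=N-s-1$. Since $N\ge11$ and $2s\le N-5$,
$$M\ge8,\qquad N\le2M-3.\tag{3}$$

The first columns of the $s+1$ blocks will be anchors. The two positions in columns 2 and 3 of row $T$ form *switch $T$*. Positions in the remaining $M-2$ columns are *belt positions*.

### 3.1. From $M+1$ letters to $n$ letters

Let $x$ be a bi-infinite word over $M+1$ letters in which any $M$ consecutive letters are distinct. Let $z_T$ be the letter missing from $x_T\cdots x_{T+M-1}$. Then
$$\{x_T,z_T\}=\{x_{T+M},z_{T+1}\},\tag{4}$$
since both sides consist of the two letters missing from $x_{T+1}\cdots x_{T+M-1}$.

Define a word $w=\Phi(x)$ as follows.

- Fill the first column of each block with its own new letter.
- Fill the belt positions between switches $T$ and $T+1$, from left to right, with $x_{T+M-1},x_{T+M-2},\dots,x_{T+2}$.
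- Fill switch $T$ with $x_T$ and $z_T$. By (4), $z_T$ also belongs to switch $T-1$, and we require it to have the same column in both. Putting $x_0$ in column 2 of row 0 then fixes the order in every switch.

For example, when $n=12$ we have $M=8$, and row $T$ is
$$\#_0\ \ x_{T+1}\ \ \{x_T,z_T\}\ \ x_{T+7}\ \ \#_1\ \ x_{T+6}\ \ x_{T+5}\ \ \#_2\ \ x_{T+4}\ \ x_{T+3}.$$
In general $w$ uses exactly $(s+1)+(M+1)=n$ letters.

**Lemma 2.** *The word $\Phi(x)$ is the word of a tiling that satisfies the hypotheses of Lemma 1.*

*Proof.* Make each short block a tile. In row $T$, split the first block as $2+3$ or $3+2$, so that its second tile begins at the position of $z_T$. This tiling is staggered, and every five consecutive positions meet an anchor. Since $w$ uses $n$ letters, it suffices to check that $w_j=w_{\sigma^{-1}(j)}$ for all $j$.

If $j$ begins a tile, then $w_j=w_{j-N}$ by construction. Otherwise (1) gives $\sigma^{-1}(j)=j'-N$, where $j'$ is the last position before $j$ that does not begin a tile. There are three cases.

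- If $j$ is the position of $x_T$ in switch $T$, then $j'-N$ is in column 1 of row $T-1$, which holds $x_T$.
- If $j$ is in column 4 of row $T$, it holds $x_{T+M-1}$. Here $j'-N$ is the position of switch $T-1$ not holding $z_T$. By (4) it holds $x_{T+M-1}$.
- If $j$ is any other belt position, filled with $x_m$, then $j'$ is filled with $x_{m+1}$ and $j'-N$ with $x_m$. ∎

**Proposition 3.** *Suppose in addition that:*

*(a) two letters, called markers, occur in $x$ exactly at the positions congruent to $0$ and to $\lfloor M/2\rfloor$ modulo $M$, respectively;*

*(b) $x$ has no repeat of length 3 at distance $M$.*

*Then any forbidden repeat in $\Phi(x)$ has distance $JMN$ for some integer $J\ge2$, and for this $J$ the word $x$ has a repeat of length $M-2+\lfloor JM/N\rfloor$ at distance $JM$.*

*Proof.* Let $W$ be a forbidden repeat of length $k$ at distance $p$. By Lemmas 1 and 2, $k\ge6$. So $W$ meets an anchor, and $p=tN$ for an integer $t$ with $k\ge t+1$. Also $W$ contains a belt position. This gives $x_m=x_{m+t}$ for some $m$, so $t\ge M$.

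Call each belt position and each switch a *station*. Give the label $m$ to a belt position filled with the term $x_m$, and the label $T$ to switch $T$. From left to right, successive labels decrease by 1 modulo $M$. Translation by $tN$ increases every label by $t$.

We claim that $W$ contains at least $\lfloor k/2\rfloor$ whole stations. The positions that do not end a station are the first positions of blocks and those in column 2. No two of these are adjacent, so $W$ contains at least $\lfloor k/2\rfloor$ ends of stations. These stations lie wholly in $W$ unless $W$ starts in column 3. In that case its other $k-1$ positions start with a belt position, and contain at least $\lceil(k-1)/2\rceil=\lfloor k/2\rfloor$ whole stations. This proves the claim.

As $k\ge M+1$, the interval $W$ contains at least $\lceil M/2\rceil\ge4$ consecutive stations. One has label congruent to $0$ or $\lfloor M/2\rfloor$, so it holds a marker. A marker is never equal to any $z_T$, so it occurs only at stations with labels in its own residue class. Hence $t=JM$ for some $J\ge1$.

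Suppose $J=1$. If $W$ contains no whole switch, four consecutive belt stations contradict (b). If $W$ contains switch $T$, then (4) gives
$$\{x_{T+M},z_{T+1}\}=\{x_T,z_T\}=\{x_{T+M},z_{T+M}\}.$$
So $z_{T+1}=z_{T+M}$, and this letter is absent from $x_{T+1}\cdots x_{T+2M-1}$. That factor uses only $M$ letters, with any $M$ consecutive ones distinct. It therefore has period $M$, again contradicting (b).

Thus $J\ge2$, and $k\ge JM+1>N$. The interval $W$ contains at least $\lfloor JM/N\rfloor\ge1$ consecutive whole switches. We claim that for each such switch $T$,
$$x_m=x_{m+t}\qquad(T+1\le m\le T+M-1).\tag{5}$$

Choose $N$ consecutive positions of $W$ containing switch $T$. They include $M-2$ belt positions. If $r$ of these precede the switch, the belt labels are
$$T+r,\dots,T+1\quad\text{and}\quad T+M-1,\dots,T+r+2.$$
This gives (5) except for $m=T+r+1$. We also have $\{x_T,z_T\}=\{x_{T+t},z_{T+t}\}$. The list $x_T,\dots,x_{T+M-1},z_T$ contains each letter once, as does the corresponding list at $T+t$. So the remaining equality follows.

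The union of the intervals in (5) is a repeat of $x$ of length at least $M-2+\lfloor JM/N\rfloor$. ∎

### 3.2. The auxiliary word

Put $f=M-2$, $g=M-1$ and $h=\lfloor(M-6)/2\rfloor\ge1$. Divide the $g$ non-marker letters into *groups*: a triple $\{a,b,c\}$, a pair $\{d,d'\}$, $h$ further *free pairs*, and one single letter if $M$ is odd.

Define $y=\cdots Y_{-1}Y_0Y_1\cdots$, where $Y_i=A_iB_iC_i$ lists the $g$ letters as follows.

- $A_i$ is $abc,\ bac,\ bca,\ cba,\ cab$ or $acb$ according as $\lfloor i/f\rfloor\equiv0,1,2,3,4$ or $5\pmod6$.
- For $i\ne0$, let $2^{\nu(i)}$ be the largest power of 2 dividing $i$. Put $B_i=dd'$ if $\lfloor i/(6f\,2^{\nu(i)})\rfloor$ is even, and $B_i=d'd$ otherwise. Put $B_0=dd'$.
- $C_i$ lists the free pairs in a fixed order, followed by the single letter if there is one. **The order within each free pair is arbitrary, independently for every $i$.**

The use of a Toeplitz-type sequence such as $(B_i)$ to exclude long repeats follows an idea of Carpi [2].

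Form $x$ by placing the markers as in (a) and writing $y$ in the other positions, with $Y_0$ starting at position 1. A shift by $M$ in $x$ corresponds to a shift by $f$ in $y$. Marker positions are at least 4 apart.

Each $Y_{i+1}$ is obtained from $Y_i$ by disjoint transpositions of neighbouring letters. Hence successive occurrences of a letter in $y$ are at distance at least $g-1=f$, with equality exactly when the letter moves left. It follows that any $M$ consecutive letters of $x$ are distinct.

Two consecutive letters of $y$ cannot both move left, so $y$ has no repeat of length 2 at distance $f$. Any three consecutive positions of $x$ contain two consecutive letters of $y$. Thus (b) holds.

**Lemma 4.** *For $J\ge2$, the word $x$ has no repeat of length $K=M-2+\lfloor JM/N\rfloor$ at distance $JM$.*

*Proof.* Suppose it has one. Deleting the markers gives a repeat $V$ in $y$ at distance $Jf$, with
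$$|V|\ge K-\lceil K/4\rceil=\lfloor3K/4\rfloor.$$

By (3), $K\ge7$, so $|V|\ge5$. Hence $V$ contains two consecutive letters from different groups. The second of these occupies the first position of its group, so this two-letter word determines its position modulo $g$. Thus $g\mid Jf$. As $\gcd(f,g)=1$, we can write $J=gu$. The shift by $Jf$ carries the positions of $Y_i$ to those of $Y_{i+fu}$.

Now (3) gives
$$JM/N\ge M(M-1)/(2M-3)\ge4,$$
so $K\ge M+2$. Any $M+2$ consecutive positions contain at most three markers, so $|V|\ge g$. Therefore $V$ contains at least two of the three positions of some $A_i$. These determine $A_i$, so $A_i=A_{i+fu}$. Hence $u=6v$ for an integer $v\ge1$.

Put $e=\nu(v)$. Since $M/N>1/2$ and $J=6gv$, we have $K\ge6+3gv$. Thus $|V|\ge2gv\ge2^{e+1}g$. So $V$ contains the first position of $B_i$ for $2^{e+1}$ consecutive values of $i$. Choose one with $i\equiv2^e\pmod{2^{e+1}}$, and put $i'=i+6fv$. The repeat gives $B_i=B_{i'}$.

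On the other hand, $2^{e+1}\mid6fv$, so $\nu(i')=\nu(i)=e$. The difference
$$\left\lfloor\frac{i'}{6f2^e}\right\rfloor-\left\lfloor\frac{i}{6f2^e}\right\rfloor=\frac v{2^e}$$
is odd, so $B_i\ne B_{i'}$, a contradiction. ∎

By Proposition 3 and Lemma 4, $\Phi(x)$ is a threshold word for every choice of the $C_i$.

### 3.3. Counting

Column 1 of row $T$ holds $x_{T+1}$. So for $R\ge1$, rows $0,\dots,gMR-1$ determine $x_1\cdots x_{gMR}$, and hence $Y_0,\dots,Y_{fR-1}$. This gives $t_n(gMNR)\ge2^{hfR}$, and therefore
$$\alpha_n\ge2^{hf/(gMN)}.$$
The ratio $hf/(gM)$ equals $6/56$ for $M=8$ and $7/72$ for $M=9$. For $M\ge10$ it is at least $\frac{M-7}{2M}\cdot\frac89\ge\frac2{15}$. In all cases it exceeds $1/11$, which proves the bound in Theorem A.

### 3.4. Circular words

Fix $E\ge1$. Take all $C_i$ equal, and redefine $B_i=dd'$ whenever $2^E\mid i$. Then the sequence $(Y_i)$ has period $6f2^E$, so $x$ has period $Q=6gM2^E$.

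Proposition 3 still applies. The proof of Lemma 4 still gives a contradiction unless $J=6gv$ with $2^E\mid v$. So every forbidden repeat in $\Phi(x)$ has distance at least $QN$.

It remains to show that $\Phi(x)$ has period $QN$. Only the order within the switches needs checking. Arrange $x_T,\dots,x_{T+M-1}$ by their indices modulo $M$, and append $z_T$. By (4), passing from $T$ to $T+1$ changes this arrangement by one transposition if $z_{T+1}\ne z_T$, and leaves it unchanged otherwise. The column of $z_T$ in switch $T$ changes under exactly the same condition.

After $Q$ steps the arrangement returns to itself. So the number of transpositions is even, and the column also returns. Thus $\Phi(x)$ has period $QN$, and one period is a circular threshold word. Since $E$ is arbitrary, Theorem A is proved. ∎

## 4. Proof of Theorem B

We now make independent choices in linearly many blocks of each row.

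### 4.1. An avoidance lemma

The following is a standard induction of local-lemma type; compare the counting arguments in [8, 15]. Forcing exponential distances between equal factors by the local lemma goes back to Beck [1].

**Lemma 5.** *Let $w_0w_1\cdots$ be a random word, and let $C,\lambda>0$. Suppose that for all $i\ge0$, $k\ge1$ and all words $u$ of length $k$,*
$$\Pr(w_i\cdots w_{i+k-1}=u\mid w_0\cdots w_{i-1})\le C\lambda^{-k}.\tag{6}$$
*Let $D_1,D_2,\dots$ be finite sets of positive integers. Call a word good if, for every $k$, it has no repeat of length $k$ at a distance in $D_k$. If $0<\theta<1$ and*
$$C\sum_{k\ge1}|D_k|(\lambda\theta)^{-k}\le1-\theta,\tag{7}$$
*then $w_0\cdots w_{L-1}$ is good with probability at least $\theta^L$.*

*Proof.* Let $P_L$ be this probability, with $P_0=1$. We prove $P_L\ge\theta P_{L-1}$ by induction on $L$.

Suppose the prefix of length $L-1$ is good and the prefix of length $L$ is not. Then, for some $k$ and some $p\in D_k$, each of the last $k$ letters equals the letter $p$ places earlier. Given $k$ and $p$, these letters are determined by the first $L-k$ letters, which form a good word. By (6), the induction hypothesis and (7),
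$$P_{L-1}-P_L\le\sum_{k\le L}|D_k|C\lambda^{-k}P_{L-k}\le P_{L-1}\sum_k|D_k|C\lambda^{-k}\theta^{1-k}\le(1-\theta)P_{L-1}.\qquad∎$$

### 4.2. Random tilings

Let $\ell\in\{5,11\}$ and write $N=\ell q+\rho$ with $2\le\rho\le\ell+1$. Divide the columns into $q$ *long* blocks of length $\ell$, followed by short blocks of length 2 or 3 with total length $\rho$. Each short block is a tile.

Fix the tiling in all negative rows. From row 0 onwards, let the successive tilings of each long block follow a Markov chain, with the $q$ chains independent. We specify the chains below so that the tiling is always staggered. Lemma 1 then applies to every outcome.

Name the orbits by their points in $[-n,-1]$, and let $w$ be the resulting word. Its letters at negative positions are deterministic. By (1) and (2), the prefix $w_0\cdots w_{i-1}$ and the set of tile beginnings in $[0,i-1]$ determine each other.

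We claim that an interval of length $k$ contains more than $kq/N-3$ whole long blocks. This is trivial if $k<\ell$. Otherwise, suppose it contains exactly $m$. Its first $k-\ell+1$ positions then contain exactly $m$ beginnings of long blocks. The gaps between successive beginnings are $\ell$, except that every $q$th gap is $\ell+\rho$. Therefore
$$k-\ell+2\le\ell(m+1)+\rho\left\lceil\frac{m+1}q\right\rceil<\frac{(m+1)N}q+\rho.$$
Since $(\ell-2+\rho)q/N<2$, the claim follows.

Prescribing the letters in an interval, given all earlier letters, prescribes the tiling of every whole long block in it. If all transition probabilities are at most $\beta<1$, exposing the blocks from left to right gives
$$\Pr(w_i\cdots w_{i+k-1}=u\mid w_0\cdots w_{i-1})\le\beta^{\,kq/N-3}.\tag{8}$$

### 4.3. Proof of part 1

Let $n\ge170$ and $\ell=5$. Tile each long block as $2+3$ or $3+2$, independently and with equal probabilities. As noted in Section 2, the tiling is staggered.

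We have $q/N\ge(1-6/169)/5>0.19$ and $2^{0.19}>1.14$. By (8), condition (6) holds with $C=8$ and $\lambda=1.14$.

By Lemma 1, a forbidden repeat meets an anchor and has distance $tN$ with $t\ge N/2$. It contains a repeat of length exactly $t+1\ge86$. Take $D_k=\{(k-1)N\}$ for $k\ge86$, and $D_k=\varnothing$ otherwise. Every good prefix of $w$ is then a threshold word.

Take $\theta=1.1/1.14$. Since $1.1^{86}>3000$,
$$8\sum_{k\ge86}1.1^{-k}=88\cdot1.1^{-86}<0.03<1-\theta.$$
By Lemma 5, the good prefixes of length $L$ have total probability at least $\theta^L$. Each has probability at most $8\cdot1.14^{-L}$. Hence $t_n(L)\ge1.1^L/8$, and $\alpha_n\ge1.1$. ∎

### 4.4. Proof of part 2

Let $\ell=11$. A long block, with columns numbered $0,\dots,10$, has nine tilings. Tiling $v$ may follow tiling $u$ in the next row unless some tile of $u$, moved one column to the right, is a tile of $v$. This is exactly the staggering condition.

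The table lists the excluded successors of each tiling. It also gives weights $\omega_u$, which sum to 336, and the total weight $S_u$ of the allowed successors of $u$.

| $u$ | tile lengths | 2-tiles begin at | 3-tiles begin at | excluded $v$ | $\omega_u$ | $S_u$ |
|---|---|---|---|---|---|---|
| 1 | 32222 | 3, 5, 7, 9 | 0 | 4, 5, 7 | 38 | 231 |
| 2 | 23222 | 0, 5, 7, 9 | 2 | 5, 6, 7 | 36 | 219 |
| 3 | 22322 | 0, 2, 7, 9 | 4 | 1, 8, 9 | 37 | 227 |
| 4 | 22232 | 0, 2, 4, 9 | 6 | 1, 2, 8 | 37 | 226 |
| 5 | 22223 | 0, 2, 4, 6 | 8 | 1, 2, 3, 8 | 31 | 189 |
| 6 | 3332 | 9 | 0, 3, 6 | 3 | 49 | 299 |
| 7 | 3323 | 6 | 0, 3, 8 | 1, 2, 3 | 37 | 225 |
| 8 | 3233 | 3 | 0, 5, 8 | 4, 5, 6 | 36 | 219 |
| 9 | 2333 | 0 | 2, 5, 8 | 4, 6, 7 | 35 | 213 |

In every line, $S_u\ge6.07\,\omega_u$. Use tiling 1, which may follow itself, in all negative rows. Afterwards, pass from $u$ to an allowed $v$ with probability $\omega_v/S_u$.

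Every transition probability is at most $49/189<1/3$. Also $q/N\to1/11$ as $n\to\infty$, and $1.104^{11}<3$. By (8), for large $n$ condition (6) holds with $C=27$ and $\lambda=1.104$.

The transition probability from $u$ to $v$ is also at most $\omega_v/(6.07\,\omega_u)$. These bounds telescope along each of the $q$ chains. So any given prefix of length $RN$ has probability at most
$$(49/31)^q\,6.07^{-qR}.\tag{9}$$

Since $1.178^{11}<6.062<6.07$, we can fix $\theta<1$, independently of $n$, such that
$$1.104\,\theta>1.1\qquad\text{and}\qquad6.07^{1/11}\,\theta>1.178.$$
Then fix $k_0$, also independently of $n$, such that
$$27\sum_{k\ge k_0}\left(\frac{1.1}{1.104\,\theta}\right)^k\le1-\theta.$$
Let $D_k=\{p:1\le p<1.1^k\}$ for $k\ge k_0$, and $D_k=\varnothing$ otherwise. Condition (7) holds.

Take $n$ so large that $N\ge1.1^{k_0}$ and that $2k^2<1.1^k$ for all $k>N/2$. Every repeat in $w$ has distance at least $N$. So in a good prefix, every repeat of any length $k$ has distance at least $1.1^k$. A good prefix is also a threshold word: by Lemma 1, a forbidden repeat would have $k>N/2$, and hence
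$$p<kN<2k^2<1.1^k.$$

Let $\mathcal L_n$ be the language of words on $n$ letters in which every repeat of length $k$ has distance at least $\max\{Nk,1.1^k\}$. By Lemma 5 and (9), it contains at least
$$(31/49)^q\left(6.07^{q/N}\theta\right)^{RN}$$
words of length $RN$. Letting $R\to\infty$, its growth rate is at least $6.07^{q/N}\theta$, which exceeds $1.178$ for large $n$.

Finally, $\mathcal L_n$ is closed under taking factors, so its counting function is submultiplicative. It therefore has at least $1.178^L$ words of every length $L$. ∎

The exponential distance in part 2 is optimal up to the base. Indeed, by the pigeonhole principle, every infinite threshold word has a repeat of length $k$ at distance at most $t_n(k)$.
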